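\documentclass[12pt,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lw}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}

\title{An Algebraic Proof of the Equivariant Rule for\\
Inverse Grassmannian Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Fan, Xiong and Yao computed the equivariant Schubert structure constants
of two inverse Grassmannian permutations by means of spherical orbits, quiver
representations and positroid varieties. We prove their rule using only divided
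differences. The new ingredient is a closed formula, which attaches to each
preclan the antisymmetrization of one double Schubert polynomial. Under the
specialization that extracts a structure constant, at most one term of this
formula survives, and that term is the answer.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The equivariant Schubert structure constants are the polynomials $c_{v,u}^w(t)$
defined by
\begin{equation}\label{eq:product}
\Sch_v(x;t)\cdot\Sch_u(x;t)=\sum_{w\in S_\infty}c_{v,u}^w(t)\cdot\Sch_w(x;t).
\end{equation}
Graham \cite{Graham} proved that they lie in
$\mathbb{N}[t_2-t_1,t_3-t_2,\ldots]$. Formulas exhibiting this positivity exist
only for special families, among them
\begin{itemize}
\item products of Pieri type \cite{Robinson};
\item Grassmannians \cite{KT} and two-step flag varieties \cite{Buch};
\item permutations with separated descents \cite{KZJ}.
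\end{itemize}
Call $v$ \emph{$p$-inverse Grassmannian} if $v^{-1}$ has no descent outside
position $p$. Chen, Fan, Xiong and Yao \cite{CFXY} recently added pairs of inverse
Grassmannian permutations to this list. The aim of this paper is a short and
elementary proof of their rule.

\subsection{Earlier Work and Orbit Closures}
The constants $c_{v,u}^w(0)$ for such pairs were found by Wyser \cite{Wyser}
under extra hypotheses, which Pechenik and Weigandt \cite{PW} removed. Both
results rest on Brion's formula \cite{Brion}, applied to the
$GL_p\times GL_q$-orbit closures in the flag variety. These are indexed by clans.
Wyser and Yong \cite{WY} defined polynomial representatives of the orbit closures
by a divided difference recursion, and the double Schubert expansions of these
polynomials were determined in \cite{CFXY0}.

The proof in \cite{CFXY} replaces $GL_p\times GL_q$ by another spherical
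subgroup. Its orbits are indexed by \emph{preclans}, and their weak order is
computed from quiver representations of type $D$. A transversal slice of an orbit
closure is then identified with an open part of a positroid variety, so that its
localization is a double affine Stanley symmetric polynomial. A sign-reversing
involution on periodic pipe dreams finally reduces this to a double Schubert
polynomial.

\subsection{A Closed Formula and Antisymmetrization}
We keep the outer frame of \cite{WY,CFXY0,CFXY}. One looks for polynomials
$\Upsilon_\gamma(x;t;y)$, indexed by preclans, such that
\begin{enumerate}
\item the divided differences in $x$ act on them through the weak order;
\item for Richardson preclans they are the products $\Sch_v(x;t)\Sch_u(x;y)$;
\item their values at $x=y=t$ can be computed.
\end{enumerate}
The use of a separate alphabet $y$ goes back to \cite{MS,KT}. In \cite{CFXY} all
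three properties come from geometry. We instead write $\Upsilon_\gamma$ down. List
the signs and matchings of $\gamma$ from right to left, and let $\pi_\gamma$ be the
resulting permutation of the nodes. Take the double Schubert polynomial of
$\pi_\gamma^{-1}$, with the variables $t_i$ and $y_i$ interleaved as $\gamma$
prescribes, and antisymmetrize it in $t$ and in $y$. Properties (1)--(3) then
follow from the defining recursion of Schubert polynomials.

The shape of this formula was suggested by the divided difference formulas of
Knutson and Shimozono \cite{KS} for quiver loci, which come from Reineke's
desingularizations \cite{Reineke}. Our proof uses no theorem from any of the papers
above. It needs only the textbook facts stated in Section \ref{sec:standard}.

\subsection{Main result}
The statement involves the following objects, all taken from \cite{CFXY}.
\begin{itemize}
\item The action $w*\gamma$ and the length $\ell(\gamma)$.
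\hfill Definitions \ref{def:moves} and \ref{def:length}
\item The Richardson preclan $\gamma_{v,u}$. \hfill Definition \ref{def:rich}
\item Permutational preclans $\gamma$ and their permutations $\eta_\gamma$.
\hfill Definition \ref{def:perm}
\end{itemize}

\subsection*{Main Theorem}(Chen--Fan--Xiong--Yao \cite{CFXY}.)
\emph{Let $v$ be $p$-inverse Grassmannian and $u$ be $q$-inverse Grassmannian,
with $p\geq q$, and let $w\in S_\infty$. Take $n$ so large that $u,v,w\in S_n$ and
$\gamma_{v,u}$ is defined on $n$ nodes. Put $\gamma=w*\gamma_{v,u}$, computed with
any reduced word of $w$. Then}
\begin{equation}\label{eq:main}
c_{v,u}^w(t)=
\begin{cases}
\Sch_{\eta_\gamma}(-t_q,\ldots,-t_1;-t_{p+1},\ldots,-t_n),\\
\qquad\text{if $\gamma$ is permutational and }
\ell(\gamma)=\ell(w)+\ell(\gamma_{v,u}),\\[1ex]
0,\quad\text{otherwise.}
\end{cases}
\end{equation}

A double Schubert polynomial $\Sch_\eta(x;t)$ is a sum of products of factors
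$x_i-t_j$. Hence \eqref{eq:main} is a sum of products of factors $t_j-t_i$ with
$i\leq q\leq p<j$, and is Graham-positive.

\begin{example}\label{eg:intro}
Let $v=u=s_2=1324$ and $p=q=2$. Marking matched nodes by equal letters, we have
$\gamma_{v,u}=\mathsf{aabb}$. The only moves available are
$$s_2*\mathsf{aabb}=\mathsf{abab},\qquad
s_1*\mathsf{abab}=s_3*\mathsf{abab}=\mathsf{abba}.$$
The preclans $\mathsf{abab}$ and $\mathsf{abba}$ are permutational, with $\eta=21$
and $\eta=12$ respectively. Therefore
$$\Sch_{s_2}(x;t)^2=(t_3-t_2)\,\Sch_{s_2}(x;t)+\Sch_{s_1s_2}(x;t)+\Sch_{s_3s_2}(x;t).$$
\end{example}

\subsection*{Structure of the paper}
Section \ref{sec:prelim} collects what we need about double Schubert polynomials,
and Section \ref{sec:preclans} recalls preclans. In Section \ref{sec:poly} we
define $\Upsilon_\gamma$ and prove properties (1) and (2). Property (3) is the
subject of Section \ref{sec:loc}. The Main Theorem is deduced in Section
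\ref{sec:expansion}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $p,m,q$ are nonnegative integers and $n=p+m+q$.

\subsection{Double Schubert polynomials}\label{sec:standard}
Everything in this subsection is standard; see \cite[Chapters II and VI]{Mac}. Put
$$\partial_kf=\frac{f-f|_{x_k\leftrightarrow x_{k+1}}}{x_k-x_{k+1}},$$
and $\partial_w=\partial_{i_1}\cdots\partial_{i_l}$ for any reduced word
$w=s_{i_1}\cdots s_{i_l}$. If $\partial_kf=0$, that is, if $f$ is symmetric in $x_k$
and $x_{k+1}$, then $\partial_k(fg)=f\,\partial_kg$. For the longest element
$w_0\in S_n$ we have $\Sch_{w_0}(x;t)=\prod_{i+j\leq n}(x_i-t_j)$. In general
$\partial_k\Sch_w$ equals $\Sch_{ws_k}$ if $w(k)>w(k+1)$, and $0$ otherwise. Every
$f\in\mathbb{Z}[t][x]$ has the expansion
\begin{equation}\label{eq:newton}
f=\sum_{w\in S_\infty}(\partial_wf)|_{x=t}\cdot\Sch_w(x;t).
\end{equation}

We will apply divided differences in both alphabets. For $\pi\in S_n$, use the
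symmetry of double Schubert polynomials to write
$$P_\pi(z;x):=\Sch_{\pi^{-1}}(x;z)=\Sch_\pi(-z;-x).$$
We regard $\pi$ as the word $\pi(1)\cdots\pi(n)$, and call $z_r$ the \emph{label} of
its $r$-th letter. With
$$\delta_rf=\frac{f-f|_{z_r\leftrightarrow z_{r+1}}}{z_{r+1}-z_r},\qquad
\phi_c(z)=\prod_{j<c}(x_j-z),$$
the two recursions and the product formula for dominant permutations read as
follows.
\begin{itemize}
\item[(P1)] If the letter $k+1$ precedes the letter $k$, then
$\partial_kP_\pi=P_{s_k\pi}$. Otherwise $\partial_kP_\pi=0$.
\item[(P2)] If $\pi(r)>\pi(r+1)$, then $\delta_rP_\pi=P_{\pi s_r}$. Otherwise
$\delta_rP_\pi=0$. In particular, $P_\pi$ is symmetric in the labels of any
increasing run of adjacent letters. As $z_n$ does not occur in $P_\pi$, neither do
the labels of an increasing run that ends the word.
\item[(P3)] If $\pi$ consists of letters $c_1>\cdots>c_r$ followed by the other
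letters in increasing order, then $P_\pi=\phi_{c_1}(z_1)\cdots\phi_{c_r}(z_r)$.
\end{itemize}

Finally, let $\partial_i^t$ be the divided difference in $t_i,t_{i+1}$, and let
$\partial^t_{w_0}$ be the operator attached to the longest element of $S_p$. Then
\begin{equation}\label{eq:antisym}
\partial^t_{w_0}f=\frac{1}{\Delta_p(t)}\sum_{\sigma\in S_p}\sgn(\sigma)\,
f|_{t_i\mapsto t_{\sigma(i)}},\qquad
\Delta_p(t)=\prod_{i<j\leq p}(t_i-t_j).
\end{equation}
Define $\partial_i^y$ and $\partial^y_{w_0}$ in the same way, with $y$ and $S_q$ in
place of $t$ and $S_p$.

\subsection{Deleting the smallest letter}
The next lemma is of a known kind; compare the formulas for isolating a variable in
\cite{BS} and \cite[Proposition 1.2.10]{Samuel}. We include a direct proof.

\begin{lemma}\label{lem:delete}
Let $\pi\in S_n$ with $\pi(r)=1$. Let $\pi'\in S_{n-1}$ be obtained by deleting the
letter $1$ and lowering the other letters by one. Then
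$P_\pi=Q\cdot\prod_{s<r}(x_1-z_s)$ for a polynomial $Q$ with
$$Q|_{z_r=x_1}=P_{\pi'}(z_1,\ldots,z_{r-1},z_{r+1},\ldots,z_n;\,x_2,\ldots,x_n).$$
\end{lemma}

\begin{proof}
We use descending induction on $r$. For $r=n$ we claim that
$$P_\pi=P_{\pi'}(z_1,\ldots,z_{n-1};x_2,\ldots,x_n)\cdot\prod_{s<n}(x_1-z_s).$$
This is clear for $\pi=w_0$. The other cases follow by applying operators $\delta_i$
with $i\leq n-2$, which commute with multiplication by the last product.

For $r<n$, write $P_{\pi s_r}=Q_1\cdot\prod_{s\leq r}(x_1-z_s)$ by induction, and
note that $(\pi s_r)'=\pi'$. Since $P_\pi=\delta_rP_{\pi s_r}$, we may take
$$Q=\delta_r\bigl((x_1-z_r)Q_1\bigr)
=\frac{(x_1-z_r)Q_1-(x_1-z_{r+1})\,Q_1|_{z_r\leftrightarrow z_{r+1}}}{z_{r+1}-z_r}.$$
At $z_r=x_1$ this becomes $Q_1(z_1,\ldots,z_{r-1},z_{r+1},x_1,z_{r+2},\ldots,z_n)$,
which has the required value by induction.
\end{proof}

\section{Preclans}\label{sec:preclans}

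This section restates the definitions of \cite{CFXY} in the form we will use.

Consider a partial matching on the nodes $1,\ldots,n$ in which each unmatched node
carries a sign $+$, carries a sign $-$, or is uncolored. A matching $(i,j)$ with
$i<j$ has \emph{left-end} $i$ and \emph{right-end} $j$. Such a diagram $\gamma$ is a
\emph{$(p,m,q)$-preclan} if the sets
$$A(\gamma)=\{\text{$+$ nodes and left-ends}\},\qquad
B(\gamma)=\{\text{$-$ nodes and left-ends}\}$$
have $p$ and $q$ elements respectively. There are then $m$ uncolored nodes. We call
signs and left-ends \emph{heads}, and we call right-ends and uncolored nodes
\emph{tails}. In examples, $\circ$ is an uncolored node.

\subsection{Weak order}

\begin{definition}\label{def:moves}
For $1\leq k<n$, the preclan $s_k*\gamma$ is defined as follows.
\begin{itemize}
\item[(M1)] If $k$ and $k+1$ carry opposite signs, erase the signs and match $k$
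with $k+1$.
\end{itemize}
In each of the next three situations, interchange the nodes $k$ and $k+1$, each
node keeping its sign or its partner.
\begin{itemize}
\item[(M2)] The node $k$ is a tail and $k+1$ is a head.
\item[(M3)] The node $k+1$ is a right-end, and $k$ is either uncolored or the
right-end of a matching that crosses the matching of $k+1$.
\item[(M4)] The node $k+1$ is a left-end, and $k$ is either a sign or the left-end
of a matching that crosses the matching of $k+1$.
\end{itemize}
In all other situations $s_k*\gamma=\gamma$. Given a reduced word
$w=s_{i_1}\cdots s_{i_l}$, put $w*\gamma=s_{i_1}*\cdots*s_{i_l}*\gamma$.
\end{definition}

These are the nine local moves of \cite[Section 3]{CFXY}, grouped as $1+4+2+2$. It
is shown there that $w*\gamma$ is independent of the reduced word. We do not need
this, since our argument applies to every reduced word.

\begin{definition}\label{def:length}
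Let $c_1<\cdots<c_m$ be the uncolored nodes of $\gamma$. Remove them and renumber
the other nodes to obtain $\bar\gamma$. The \emph{length} of $\gamma$ is
$$\ell(\gamma)=\sum_{\text{matchings $(i,j)$ of }\bar\gamma}(j-i)
-\#\{\text{crossings of }\bar\gamma\}+\sum_{i=1}^m(c_i-i).$$
\end{definition}

\begin{lemma}\label{lem:length}
If $s_k*\gamma\neq\gamma$, then $\ell(s_k*\gamma)=\ell(\gamma)+1$.
\end{lemma}

\begin{proof}
A move involving an uncolored node fixes $\bar\gamma$ and raises one $c_i$ by $1$.
The other moves fix the last sum. Those involving a sign raise the first sum by $1$
and preserve the number of crossings. Interchanging a right-end with a left-end
raises the first sum by $2$ and creates one crossing. Interchanging two left-ends or
two right-ends preserves the first sum and removes one crossing.
\end{proof}

\subsection{Richardson and permutational preclans}
For $A\subseteq[n]$, let $v_A$ be the permutation whose inverse lists $A$ in
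increasing order and then $[n]\setminus A$ in increasing order. The $p$-inverse
Grassmannian permutations in $S_n$ are exactly the $v_A$ with $|A|=p$.

\begin{definition}\label{def:rich}
A preclan is \emph{Richardson} if no two matchings cross and no uncolored node lies
under a matching. Let $v=v_A$ and $u=v_B$ with $|A|=p$ and $|B|=q$. Put $+$ on
$A\setminus B$ and $-$ on $B\setminus A$. Read the nodes of $A\cap B$ as opening
brackets and the nodes outside $A\cup B$ as closing brackets, and match them in the
usual way. For $n$ large, every opening bracket is matched. Leaving the unmatched
closing brackets uncolored, we get a Richardson preclan $\gamma_{v,u}$ with
$A(\gamma_{v,u})=A$ and $B(\gamma_{v,u})=B$.
\end{definition}

\begin{definition}\label{def:perm}
Let $p\geq q$. A $(p,m,q)$-preclan $\gamma$ is \emph{permutational} if the nodes
$1,\ldots,q$ are left-ends and the nodes $q+1,\ldots,p$ are $+$. In that case, let
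$j_i$ be the partner of $i\leq q$, let $c_1<\cdots<c_m$ be the uncolored nodes, and
put
$$\eta_\gamma=(j_q-p,\ \ldots,\ j_1-p,\ c_1-p,\ \ldots,\ c_m-p)\in S_{q+m}.$$
\end{definition}

For example, the $(5,1,4)$-preclan
\begin{equation}\label{eq:running}
\gamma=\mathsf{a\,b\,c\,d}+\mathsf{d\,a}\circ\mathsf{c\,b}
\end{equation}
is permutational, with $(j_4,j_3,j_2,j_1,c_1)=(6,9,10,7,8)$ and $\eta_\gamma=14523$.

\section{Preclan Polynomials}\label{sec:poly}

We now construct $\Upsilon_\gamma$ and establish its first two properties. The
inequality $p\geq q$ is not assumed in this section.

\subsection{The closed formula}
Write $A(\gamma)=\{a_1<\cdots<a_p\}$ and $B(\gamma)=\{b_1<\cdots<b_q\}$. To each head
we attach a \emph{block}, which is a labeled word with one or two letters. Writing
labels under letters, the blocks are
$$\lw{a_i}{t_i}\ \text{ for a $+$ at $a_i$},\qquad
\lw{b_h}{y_h}\ \text{ for a $-$ at $b_h$},\qquad
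\lw{a_i&j}{t_i&y_h}\ \text{ for a matching $(a_i,j)$ with $a_i=b_h$}.$$

\begin{definition}\label{def:upsilon}
Let $\pi_\gamma\in S_n$ be the word formed by the blocks in \emph{decreasing} order
of their heads, followed by the uncolored nodes in increasing order. Let $R_\gamma$
be the polynomial $P_{\pi_\gamma}$ with the labels given by the blocks. Define
$$\Upsilon_\gamma(x;t;y)=\cA R_\gamma,\qquad\text{where }
\cA=\partial^t_{w_0}\,\partial^y_{w_0}.$$
\end{definition}

By (P2), the uncolored nodes need no labels, and the two labels of a matching may
be exchanged without changing $R_\gamma$. The construction is therefore symmetric
under exchanging $(+,t,p)$ with $(-,y,q)$.

\begin{example}
The preclan \eqref{eq:running} has the labeled word
$$\left[\begin{array}{c|cc|cc|cc|cc|c}
5&4&6&3&9&2&10&1&7&8\\
t_5&t_4&y_4&t_3&y_3&t_2&y_2&t_1&y_1&
\end{array}\right].$$
For $\gamma=\mathsf{abab}$, the word is $2413$ with labels $t_2,y_2,t_1,y_1$, and
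$$R_\gamma=(x_1-t_2)(x_1-y_2)(x_2+x_3-t_2-y_2),\qquad
\Upsilon_\gamma=2x_1+x_2+x_3-t_1-t_2-y_1-y_2.$$
At $x=y=t$ we get $t_3-t_2$, the coefficient seen in Example \ref{eg:intro}.
\end{example}

\subsection{Divided differences}

\begin{theorem}\label{thm:recursion}
For every preclan $\gamma$ and $1\leq k<n$,
$$\partial_k\Upsilon_\gamma=
\begin{cases}
\Upsilon_{s_k*\gamma},&\text{if }s_k*\gamma\neq\gamma,\\
0,&\text{otherwise.}
\end{cases}$$
\end{theorem}

\begin{proof}
The operators $\partial_k$ and $\cA$ commute, so
$\partial_k\Upsilon_\gamma=\cA\,\partial_kR_\gamma$.

Suppose first that at least one of $k,k+1$ is a tail. A tail is either uncolored or
lies in a block with a smaller head. So if exactly one of $k,k+1$ is a head, that
head precedes the other letter in $\pi_\gamma$. If both are tails, then $k+1$
precedes $k$ exactly when $k+1$ is a right-end and $k$ is uncolored or is a
right-end with a smaller partner. Thus $k+1$ precedes $k$ precisely in the
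situations (M2) and (M3). These moves preserve the relative order of the heads, so
they replace $\pi_\gamma$ by $s_k\pi_\gamma$ and keep the sequence of labels. The
assertion follows from (P1).

Suppose now that $k$ and $k+1$ are both heads. Then the block of $k+1$ stands
immediately before the block of $k$. The rest of the labeled word will not change,
so we denote a polynomial $P_\pi$ by displaying this segment only. If the segment has
one $t$-label, call it $t$. If it has two, they are $t=t_i$ and $t'=t_{i+1}$ for some
$i$, and we put $\partial^t=\partial_i^t$. Define $y,y',\partial^y$ likewise. We use
three rules.
\begin{itemize}
\item The labels of an increasing run can be permuted freely, by (P2).
\item If two adjacent letters have labels $t',t$ in this order, then $\partial^t$
interchanges them when they decrease and gives $0$ when they increase, by (P2). The
same holds for $y',y$ and $\partial^y$.
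\item The polynomial $\cA f$ depends only on $\partial^tf$, and only on
$\partial^y\partial^tf$ when both operators are defined. Indeed, the longest element
has a reduced word ending in any prescribed simple reflection.
\end{itemize}
By symmetry, we may assume that the first sign among $k,k+1$, if there is one, is
$+$. This leaves four cases.

\medskip
\noindent\textbf{Case 1.} The nodes $k,k+1$ are $+,-$. Then
$$\partial_kR_\gamma=\partial_k\lw{k+1&k}{y&t}=\lw{k&k+1}{y&t}=R_{s_k*\gamma}.$$

\noindent\textbf{Case 2.} The node $k+1$ is $+$, and $k$ is $+$ or the left-end of a
matching $(k,j)$. Here $s_k*\gamma=\gamma$, and
$$\partial_kR_\gamma=\lw{k&k+1}{t'&t}\qquad\text{or}\qquad
\partial_kR_\gamma=\lw{k&k+1&j}{t'&t&y}.$$
Both are killed by $\partial^t$, hence by $\cA$.

\medskip
\noindent\textbf{Case 3.} The node $k$ is $+$, and $(k+1,j)$ is a matching. Then
$$\partial_kR_\gamma=\lw{k&j&k+1}{y&t'&t},\qquad
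R_{s_k*\gamma}=\lw{k+1&k&j}{t'&t&y}.$$
The operator $\partial^t$ sends both to the polynomial of the increasing segment
$k,k+1,j$. Hence they have the same image under $\cA$.

\medskip
\noindent\textbf{Case 4.} There are matchings $(k,j)$ and $(k+1,j')$. Then
$$\partial^t\partial_kR_\gamma
=\partial^t\lw{k&j'&k+1&j}{y'&t'&t&y}
=\lw{k&k+1&j'&j}{y'&t'&t&y}
=\lw{k&k+1&j'&j}{t'&t&y'&y}.$$
If $j'<j$, the matchings do not cross and $s_k*\gamma=\gamma$. Accordingly
$\partial^y$ kills the last polynomial. If $j<j'$, then $s_k*\gamma$ has the matchings
$(k,j')$ and $(k+1,j)$, and
$$\partial^tR_{s_k*\gamma}
=\partial^t\lw{k+1&j&k&j'}{y'&t'&t&y}
=\lw{k+1&k&j&j'}{y'&t'&t&y}
=\lw{k+1&k&j&j'}{y'&y&t'&t}.$$
The operator $\partial^y$ sends the right-hand sides of both displays to the
polynomial of the increasing segment $k,k+1,j,j'$. Hence
$\cA\,\partial_kR_\gamma=\cA R_{s_k*\gamma}$.
\end{proof}

\subsection{Richardson preclans}

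\begin{theorem}\label{thm:richardson}
If $\gamma$ is Richardson, with $A=A(\gamma)$ and $B=B(\gamma)$, then
$$\Upsilon_\gamma(x;t;y)=\Sch_{v_A}(x;t)\cdot\Sch_{v_B}(x;y).$$
\end{theorem}

\begin{proof}
We use induction on $\ell(\gamma)$. If $\gamma$ has no matching, then (P3) gives
$$R_\gamma=\prod_{i=1}^p\phi_{a_i}(t_i)\cdot\prod_{h=1}^q\phi_{b_h}(y_h).$$
By (P3) again, the first product is the polynomial of the word that begins with
$a_p\cdots a_1$, labeled $t_p,\ldots,t_1$, and then increases. On these labels
$\partial_i^t=\delta_{p-i}$, so $\partial^t_{w_0}$ reverses the first $p$ letters. By
(P2), the result is $P_{v_A^{-1}}(t;x)=\Sch_{v_A}(x;t)$. In the same way,
$\partial^y_{w_0}$ turns the second product into $\Sch_{v_B}(x;y)$.

Otherwise, choose a matching $(k,j)$ with $j-k$ minimal. As $\gamma$ is Richardson,
all nodes under it are signs. If $j=k+1$, form $\beta$ by replacing this matching
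with $+,-$. If $j>k+1$, form $\beta$ by interchanging the nodes $k$ and $k+1$. Then
$\beta$ is Richardson, $\gamma=s_k*\beta$, and $\ell(\beta)=\ell(\gamma)-1$.

The node $k$ of $\beta$ is a sign, which by symmetry we may take to be $+$. In both
cases $A(\beta)=A$ contains $k$, while $B(\beta)=s_kB$ contains $k+1$ but not $k$. By
(P1), we have $\partial_k\Sch_{v_A}=0$ and
$\partial_k\Sch_{v_{B(\beta)}}=\Sch_{v_B}$. Theorem \ref{thm:recursion} and the
induction hypothesis now give
\[
\Upsilon_\gamma=\partial_k\bigl(\Sch_{v_A}(x;t)\cdot\Sch_{v_{B(\beta)}}(x;y)\bigr)
=\Sch_{v_A}(x;t)\cdot\Sch_{v_B}(x;y).\qedhere
\]
\end{proof}

\section{Localization}\label{sec:loc}

It remains to evaluate $\Upsilon_\gamma$ when its three alphabets coincide. We do this
by deleting the letters $1,\ldots,p$ from $\pi_\gamma$, one at a time.

\begin{theorem}\label{thm:localization}
Let $p\geq q$. For every $(p,m,q)$-preclan $\gamma$,
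$$\Upsilon_\gamma(x;x;x)=
\begin{cases}
\Sch_{\eta_\gamma}(-x_q,\ldots,-x_1;-x_{p+1},\ldots,-x_n),
&\text{if $\gamma$ is permutational},\\
0,&\text{otherwise.}
\end{cases}$$
\end{theorem}

\begin{proof}
By \eqref{eq:antisym},
\begin{equation}\label{eq:sum}
\Delta_p(x)\Delta_q(x)\,\Upsilon_\gamma(x;x;x)
=\sum_{\sigma\in S_p,\ \tau\in S_q}\sgn(\sigma)\sgn(\tau)\,R^{\sigma,\tau},
\end{equation}
where the term $R^{\sigma,\tau}$ is $R_\gamma$ with each label $t_i$ replaced by
$x_{\sigma(i)}$ and each label $y_i$ by $x_{\tau(i)}$. In every term, $x_i$ occurs as a
label twice if $i\leq q$, and once if $q<i\leq p$.

For $0\leq i\leq p$, call a term \emph{$i$-good} if, for each $h\leq i$, the node $h$
is a head whose block carries all copies of $x_h$ and no other label. Let $\pi^{(i)}$
be obtained from $\pi_\gamma$ by deleting the letters $1,\ldots,i$ and lowering the
others by $i$, and let $z^{(i)}$ be the labels of the surviving letters. We claim that
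a term which is not $i$-good vanishes, and that an $i$-good term equals
\begin{equation}\label{eq:good}
P_{\pi^{(i)}}(z^{(i)};x_{i+1},\ldots,x_n)\cdot
\prod_{h\leq i}\Bigl(\prod_{h<j\leq p}(x_h-x_j)\prod_{h<j\leq q}(x_h-x_j)\Bigr).
\end{equation}

For $i=0$ there is nothing to prove. Assume the claim for $i-1$, and consider an
$(i-1)$-good term. Once $1,\ldots,i-1$ are deleted, $i$ is the smallest letter, and
Lemma \ref{lem:delete} applies with $x_i$ in the role of $x_1$. The node $i$ is
uncolored or lies in a block with head at most $i$. Hence every block with head
greater than $i$ precedes the letter $i$. By the lemma, the term vanishes if such a
block carries $x_i$. Blocks with head less than $i$ do not carry $x_i$, because the
term is $(i-1)$-good.

So if the term is nonzero, then $i$ is a head and its block carries all copies of
$x_i$. This block has no other label. Indeed, for $i\leq q$ the two copies fill it,
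and for $i>q$ it is a single $+$, since the blocks of $1,\ldots,q$ contain all $q$
positions labeled by $y$'s. Thus the term is $i$-good.

In an $i$-good term, the letter $i$ has label $x_i$. The letters before it are those
of the blocks with head greater than $i$, and their labels are exactly the copies of
the $x_j$ with $j>i$. Lemma \ref{lem:delete} therefore deletes the letter $i$ and
contributes the factor $h=i$ of \eqref{eq:good}. This proves the claim.

Now take $i=p$. In a $p$-good term, the nodes $1,\ldots,q$ are left-ends and the nodes
$q+1,\ldots,p$ are $+$. So \eqref{eq:sum} vanishes unless $\gamma$ is permutational.
If $\gamma$ is permutational, then $a_h=h$ for $h\leq p$ and $b_h=h$ for $h\leq q$, and
the only $p$-good term is the one with $\sigma$ and $\tau$ both the identity. Its
surviving letters are $j_q,\ldots,j_1,c_1,\ldots,c_m$, the first $q$ of which are
labeled $x_q,\ldots,x_1$. Hence $\pi^{(p)}=\eta_\gamma$. The product in
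\eqref{eq:good} is $\Delta_p(x)\Delta_q(x)$, and cancelling it from \eqref{eq:sum}
leaves
\[
\Upsilon_\gamma(x;x;x)=P_{\eta_\gamma}(x_q,\ldots,x_1;x_{p+1},\ldots,x_n)
=\Sch_{\eta_\gamma}(-x_q,\ldots,-x_1;-x_{p+1},\ldots,-x_n).\qedhere
\]
\end{proof}

\section{Schubert Expansion}\label{sec:expansion}

We can now assemble the three properties.

\begin{proof}[Proof of the Main Theorem]
By Theorem \ref{thm:richardson}, the left-hand side of \eqref{eq:product} is
$\Upsilon_{\gamma_{v,u}}(x;t;t)$. So \eqref{eq:newton} gives
$$c_{v,u}^w(t)=\bigl(\partial_w\Upsilon_{\gamma_{v,u}}\bigr)\big|_{x=y=t}.$$
Apply Theorem \ref{thm:recursion} along the chosen reduced word of $w$. We get
$\partial_w\Upsilon_{\gamma_{v,u}}=\Upsilon_\gamma$ if every letter of the word changes
the preclan on which it acts, and $\partial_w\Upsilon_{\gamma_{v,u}}=0$ otherwise. By
Lemma \ref{lem:length}, the first alternative holds if and only if
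$\ell(\gamma)=\ell(w)+\ell(\gamma_{v,u})$. In that case
$c_{v,u}^w(t)=\Upsilon_\gamma(t;t;t)$, and Theorem \ref{thm:localization} yields
\eqref{eq:main}.
\end{proof}

\begin{remark}
We close with three comments.
\begin{itemize}
\item[(1)] If $\gamma_{v,u}$ is defined on $n$ nodes, then only permutations
$w\in S_n$ occur in \eqref{eq:product}. Enlarging $n$ appends uncolored nodes, and no
move applies at $k$ when $k+1$ is uncolored. So these nodes stay in place, and every
$s_k$ with $k\geq n$ acts trivially.

\item[(2)] The polynomials of \cite[Section 7.1]{CFXY} are characterized by the
properties in Theorems \ref{thm:recursion} and \ref{thm:richardson}. Definition
\ref{def:upsilon} is thus a closed formula for them. For $m=0$ and $y_i=t_{n+1-i}$, it
is a closed formula for the polynomials of Wyser and Yong \cite{WY}.

\item[(3)] Without setting $y=t$, the same proof shows that the coefficient of
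$\Sch_w(x;t)$ in $\Sch_v(x;t)\Sch_u(x;y)$ is $\Upsilon_{w*\gamma_{v,u}}(t;t;y)$ when the
lengths add, and $0$ otherwise. In \cite{CFXY} these triple coefficients are
identified with double affine Stanley symmetric polynomials, and this is applied to
$321$-avoiding permutations. Our proof bypasses that identification, and we do not
reprove it or its application.
\end{itemize}
\end{remark}

\end{document}
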